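\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\W}{\mathcal W}
\newcommand{\cor}[2]{\langle\!\langle\,#2\,\rangle\!\rangle_{#1}}
\newcommand{\el}[1]{\langle #1\rangle}
\newcommand{\bi}{\bar\imath}
\newcommand{\ga}{\gamma_\alpha}
\newcommand{\gA}{\gamma^\alpha}
\newcommand{\gb}{\gamma_\beta}
\newcommand{\gB}{\gamma^\beta}
\newcommand{\gm}{\gamma_\mu}
\newcommand{\gM}{\gamma^\mu}

\title{A Short Proof of the Genus-3 Topological Recursion Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the genus-3 topological recursion relation of Kimura and Liu. Four elementary operators carry codimension-3 classes on $\M_{3,1}$ to codimension-2 classes in genus 2, where the boundary strata are linearly independent. Comparing coefficients gives a sparse linear system, which we solve by hand.
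\end{abstract}

A linear relation among decorated boundary strata of the moduli space $\M_{g,n}$ of stable curves yields a differential equation for the Gromov--Witten potentials of every compact symplectic manifold. The basic examples are the topological recursion relations, which express $\psi^g$ on $\M_{g,1}$ as a boundary class. The genus-2 relation is due to Mumford \cite{Mu} and Getzler \cite{Ge2}, and the genus-3 relation to Kimura and Liu \cite{KL}. The purpose of this paper is to prove the latter by a calculation short enough to print in full. The notation of the statement is recalled in Section~\ref{sec:pre}.

\begin{thm}[Kimura--Liu]\label{thm:main}
Let $M$ be a compact symplectic manifold. Every vector field $\W$ on its big phase space satisfies
\begin{align*}
&\cor3{T^3(\W)}\\
&=-\tfrac1{252}\cor2{\W\,T(\ga\circ\gA)}
+\tfrac{13}{168}\cor2{T(\gA)}\cor0{\ga\W\gB\gb}\\
&\quad+\tfrac{41}{21}\cor2{T(\gA)}\cor1{\{\ga\circ\W\}}
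-\tfrac{13}{168}\cor2{\{\W\circ\ga\circ\gA\}}\\
&\quad+\tfrac1{280}\cor1{\W\gA}\cor1{\ga\{\gB\circ\gb\}}
-\tfrac{23}{5040}\cor1{\gA}\cor1{\ga\W\{\gB\circ\gb\}}\\
&\quad-\tfrac{47}{5040}\cor1{\gA}\cor1{\ga\gB}\cor0{\gb\W\gM\gm}
-\tfrac5{1008}\cor1{\W\gA}\cor0{\ga\gB\gb\gM}\cor1{\gm}\\
&\quad+\tfrac{23}{504}\cor1{\gA}\cor0{\ga\W\gB\gb\gM}\cor1{\gm}
+\tfrac{11}{140}\cor1{\gA\gB}\cor1{\ga\{\gb\circ\W\}}\\
&\quad-\tfrac4{35}\cor1{\gA}\cor1{\ga\gB}\cor1{\{\gb\circ\W\}}
+\tfrac2{105}\cor1{\W\gA}\cor1{\{\ga\circ\gb\}}\cor1{\gB}\\
&\quad+\tfrac{89}{210}\cor1{\gA}\cor0{\ga\W\gB\gM}\cor1{\gb}\cor1{\gm}
-\tfrac1{210}\cor1{\gA}\cor1{\ga\gB\{\gb\circ\W\}}\\
&\quad+\tfrac1{140}\cor1{\W\gA\gB}\cor1{\{\ga\circ\gb\}}
+\tfrac{23}{140}\cor1{\gA\gB}\cor0{\ga\gb\W\gM}\cor1{\gm}\\
&\quad-\tfrac3{140}\cor1{\gA\gB}\cor1{\{\ga\circ\gb\}\W}
-\tfrac1{4480}\cor1{\W\gA}\cor0{\ga\gb\gB\gm\gM}\\
&\quad+\tfrac{13}{8064}\cor1{\gA}\cor0{\ga\W\gB\gb\gM\gm}
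-\tfrac1{2240}\cor1{\W\gA\gB}\cor0{\ga\gb\gM\gm}\\
&\quad+\tfrac{41}{6720}\cor1{\gA\gB}\cor0{\ga\gb\W\gM\gm}
+\tfrac1{53760}\cor0{\W\gA\ga\gB\gb\gM\gm}\\
&\quad-\tfrac1{210}\cor1{\{\W\circ\gA\}}\cor1{\ga\gB\gb}
-\tfrac1{5760}\cor1{\W\gA\ga\{\gB\circ\gb\}}\\
&\quad-\tfrac1{2688}\cor1{\gA\ga\gB}\cor0{\gb\W\gM\gm}
-\tfrac1{5040}\cor1{\gA\ga\gB\{\gb\circ\W\}}\\
&\quad+\tfrac5{42}\cor2{T(\ga)\{\W\circ\gA\}}
+\tfrac1{3780}\cor1{\W\ga\gb\gm}\cor0{\gA\gB\gM}\\
&\quad+\tfrac1{252}\cor1{\ga\gb\gm}\cor0{\W\gA\gB\gM}.
\end{align*}
\end{thm}

The proof also shows that the 29 strata classes behind the right-hand side form a basis of $H^6(\M_{3,1};\mathbb Q)$; see Section~\ref{sec:taut}.

Kimura and Liu deduce the shape of the formula from the theorems of \cite{Io,GV,FP2} and the Belorousski--Pandharipande relation \cite{BP}. They then find the coefficients from the Gromov--Witten invariants of a point and of $\mathbb{CP}^1$, the latter computed by machine from the Virasoro constraints. Arcara and Lee \cite{AL} prove an equivalent formula from the Betti numbers of $\M_{3,1}$ and Lee's invariance constraint. Their equations (49 in the arXiv version) compare classes of codimension 3. To extract them, one must work modulo relations on $\M_{2,2}$ and $\M_{2,3}$ induced by the WDVV equation and by the relations of \cite{Ge1,Ge2,BP}. Pixton's double ramification relations give an algorithm for topological recursion relations in every genus \cite{CJWZ}, from which certain coefficients have been found in closed form \cite{JW}.

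The main idea here is to lower the codimension before comparing anything. We restrict to a boundary divisor and then integrate along a one-dimensional fiber. The result is a codimension-2 class on $\M_{2,2}$ or $\M_{2,1}$, so equations are obtained simply by reading off coefficients of graphs. Four such operators give 27 equations, and two intersection numbers give two more. The system is triangular apart from a few small blocks.

Beyond the standard intersection calculus, we quote the dimension of $H^6(\M_{3,1})$, Getzler's description of $H^4(\M_{2,2})$, and one Hodge integral. The first two were originally obtained with the help of a computer, and the Betti number and Getzler's formulas are also inputs to \cite{AL}. We do not enumerate the codimension-3 strata. Nor do we use the Witten--Kontsevich theorem, the Virasoro constraints, the invariance constraint, or the relations of \cite{Ge1,BP}.

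The closest earlier work is \cite{AL}. The use of a Betti number to guarantee the relation is taken from there and goes back to Getzler \cite{Ge1,Ge2}. Some of our equations, for instance (S1), (E1), (G0) and \eqref{eq:H}, also occur among those of \cite{AL}. Testing classes on families with a moving point or a varying elliptic tail is a classical technique; see for example \cite{Fa,BP}.

\section{Preliminaries}\label{sec:pre}

\subsection{Gromov--Witten invariants and dual graphs}

Let $\{\ga\}$ be a basis of $H^*(M;\mathbb C)$ and $\{\gA\}$ the dual basis. Repeated Greek indices are summed, with the usual signs for odd classes. The big phase space has coordinates $t_n^\alpha$, $n\ge0$, and coordinate vector fields $\tau_n(\ga)$, with $\tau_0(\ga)=\ga$. The tensor $\cor g{\W_1\cdots\W_n}$ is the $n$-th derivative of the genus-$g$ descendant potential with respect to the flat connection of these coordinates. As in \cite{Liu}, let $\tau_+$ send $\tau_n(\ga)$ to $\tau_{n+1}(\ga)$, linearly over functions, and put
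\[
\W_1\circ\W_2=\cor0{\W_1\W_2\gA}\ga,\qquad T(\W)=\tau_+(\W)-\cor0{\W\gA}\ga .
\]
The product $\circ$ is associative.

We write a dual graph as a product of brackets, one for each vertex, listing the half-edges at that vertex. Legs count as half-edges. The brackets
\[
(\cdots),\qquad \el{\cdots},\qquad [\cdots]
\]
denote vertices of genus $0$, $1$, $2$ respectively. A repeated letter $i,j,k$ is an edge, the letters $w,e,f$ are legs, and a bar is a $\psi$ class. Such a symbol also denotes the pushforward of the indicated class under the gluing map, \emph{not} divided by the number of automorphisms. Cohomology of moduli spaces is taken with rational coefficients. We call $\el i$ a \emph{tail}, $(ijj)$ a \emph{nodal tail}, and any trivalent vertex of genus 0 a \emph{tripod}. For a vertex $v$ of genus $g$ with $n$ half-edges we set $\chi(v)=2g-3+n$.

Relations among graphs are converted into equations in the standard way \cite{KM,Ge2,Liu}. Insert $\W_1,\dots,\W_n$ at $n$ marked points of the moduli space of stable maps, and $\sum t_r^\alpha\tau_r(\ga)$ at $l$ further points. Push forward to $\M_{g,n}$ and sum over $l$ and the degree $d$ with weights $q^d/l!$. This gives a class $\Omega_g(\W_1,\dots,\W_n)$ with integral $\cor g{\W_1\cdots\W_n}$. By the splitting axiom, its pullback under a gluing map is the product of the classes $\Omega$ of the vertices, with $\ga\otimes\gA$ on each edge. By the comparison of cotangent lines, multiplication by $\psi_r$ replaces $\W_r$ by $T(\W_r)$. Hence pairing with $\Omega_3(\W)$ turns $\psi^3\in H^6(\M_{3,1})$ into $\cor3{T^3(\W)}$. It turns a graph into the product of the correlators of its vertices, with $\W$ for $w$ and $T$ for each bar.

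\subsection{Pullback and pushforward}

Let $\xi$ be a gluing map that joins two points $e$ and $f$. By the excess intersection formula \cite[Appendix A]{GP}, the pullback of a graph under $\xi$ is the sum of all the following terms that lie on the domain of $\xi$.
\begin{itemize}
\item[(a)] Choose a vertex. Either lower its genus by one and attach both $e$ and $f$, or divide its genus and half-edges between two stable vertices and attach $e$ to the first and $f$ to the second.
\item[(b)] Cut an edge, name its ends $e$ and $f$ in either order, and multiply by $-\psi_e-\psi_f$.
\end{itemize}
Pushforward under the map forgetting a leg $f$ affects only the vertex $v$ carrying $f$. If $v$ is a tripod, it is erased and its other two half-edges are joined. Otherwise $f$ is removed and the class at $v$ changes by
\begin{equation}\label{eq:push}
1\mapsto0,\qquad \psi_x^r\mapsto\psi_x^{r-1}\ (r\ge1),\qquad \psi_f\mapsto\chi(v),\qquad \psi_f\psi_x\mapsto\chi(v)\psi_x,\qquad \psi_f^2\mapsto\kappa_1,
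\end{equation}
where $x\ne f$. On a tripod $\psi$ classes vanish. On a vertex of genus 1 we have the usual relation
\begin{equation}\label{eq:g1}
\el{\bar x\,A}=\tfrac1{24}(x\,A\,kk)+\sum_{A=I\sqcup J,\ I\ne\emptyset}(x\,I\,k)\el{k\,J}.
\end{equation}

\subsection{Codimension-2 classes in genus 2}

On $\M_{2,1}$ define
\[
X_1=(wij)\el i\el j,\quad X_2=(wij)\el{ij},\quad X_3=\el{wi}(ijj),\quad X_4=(wijj)\el i,\quad X_5=(wiijj).
\]
On $\M_{2,2}$ define $Y_0=[\bi](iwe)$, $Y_1=(weij)\el i\el j$, and
\begin{align*}
Y_2&=\el{wi}(iej)\el j,& Y_3&=\el{ei}(iwj)\el j,& Y_4&=(wei)\el{ij}\el j,& Y_5&=(weijj)\el i,\\
Y_6&=\el{wi}(iejj),& Y_7&=\el{ei}(iwjj),& Y_8&=\el{wei}(ijj),& Y_9&=(weij)\el{ij},\\
Y_{10}&=\el{wij}(ije),& Y_{11}&=\el{eij}(ijw),& Y_{12}&=(wei)\el{ijj},& Y_{13}&=(weiijj).
\end{align*}
Mumford's relation on $\M_{2,1}$ and Getzler's relation on $\M_{2,2}$ read as follows (\cite{Mu,Ge2}; we use the normalization of \cite[\S2]{Liu}):
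\begin{align}
\psi_w^2&=\tfrac7{10}X_1+\tfrac1{10}X_2-\tfrac1{240}X_3+\tfrac{13}{240}X_4+\tfrac1{960}X_5,\label{eq:mum}\\
\psi_w\psi_e&=3Y_0+\tfrac{13}{10}Y_1+\tfrac45(Y_2+Y_3-Y_4)+\tfrac{23}{240}Y_5+\tfrac1{48}(Y_6+Y_7)-\tfrac1{80}Y_8\notag\\
&\quad+\tfrac7{30}Y_9+\tfrac1{30}(Y_{10}+Y_{11}-Y_{12})+\tfrac1{576}Y_{13}.\label{eq:getz}
\end{align}
Pulling \eqref{eq:mum} back to $\M_{2,2}$ gives
\begin{equation}\label{eq:mum2}
\psi_w^2=Y_0+\tfrac7{10}(Y_1+2Y_3)+\tfrac1{10}(Y_9+Y_{11})-\tfrac1{240}(Y_6+Y_8)+\tfrac{13}{240}(Y_5+Y_7)+\tfrac1{960}Y_{13}.
\end{equation}
The formula for $\psi_e^2$ follows by exchanging $Y_2\leftrightarrow Y_3$, $Y_6\leftrightarrow Y_7$ and $Y_{10}\leftrightarrow Y_{11}$. Forgetting $e$ in that formula gives, on $\M_{2,1}$,
\begin{equation}\label{eq:kappa}
\kappa_1=\psi_w+\tfrac75\el{wi}\el i+\tfrac1{10}\el{wii}.
\end{equation}

\begin{lem}\label{lem:indep}
The classes $Y_0,\dots,Y_{13}$ are linearly independent, and so are $X_1,\dots,X_5$.
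\end{lem}

\begin{proof}
Getzler \cite{Ge2} proves that $\dim H^4(\M_{2,2})=14$ and that the cohomology ring is generated by $\psi_w$, $\psi_e$ and the boundary divisors. The classes $Y_1,\dots,Y_{13}$ are all the stable graphs with two edges. So by \eqref{eq:g1}, \eqref{eq:getz} and \eqref{eq:mum2}, any product of two generators is a combination of the $Y_r$, and these 14 classes form a basis. The pullbacks of the $X_r$ are the five combinations visible in \eqref{eq:mum2}, which involve disjoint sets of basis elements.
\end{proof}

We also record three instances of \eqref{eq:g1}:
\begin{equation}\label{eq:UVZ}
\begin{aligned}
U&:=\el{wi}\el{i\bar e}=Y_2+\tfrac1{24}Y_6,\qquad V:=\el i\el{iw\bar e}=Y_1+Y_2+Y_4+\tfrac1{24}Y_5,\\
Z&:=\el{iiw\bar e}=Y_5+Y_6+2Y_9+2Y_{10}+Y_{12}+\tfrac1{24}Y_{13}.
\end{aligned}
\end{equation}

Finally, we quote two numbers in genus 3. The first is due to Getzler and Looijenga \cite{GL}, and is also covered by the point counts of \cite{Be}. The second is a case of the one-point Hodge integral formula of \cite{FP1}:
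\begin{equation}\label{eq:g3}
\dim H^6(\M_{3,1})=29,\qquad \int_{\M_{3,1}}\psi^4\lambda_3=\frac{31}{967680}.
\end{equation}

\section{Proof of the genus-3 topological recursion relation}

Let $B_2,\dots,B_{30}\in H^6(\M_{3,1})$ be the classes in Table~\ref{tab}, numbered as in \cite{KL}. Paired with $\Omega_3(\W)$, they give the 29 products of correlators in Theorem~\ref{thm:main}, in the order displayed there. For unknown constants $a_m$ put
\[
\Phi=-\psi^3+\sum_{m=2}^{30}a_mB_m .
\]
We will write down 29 linear functionals on $H^6(\M_{3,1})$ and show that they all vanish on $\Phi$ for exactly one choice of the $a_m$. By \eqref{eq:g3}, this will force $\Phi=0$.

\subsection{Four operators}

Fix a smooth elliptic curve $C_1$. We define $D,G\colon H^6(\M_{3,1})\to H^4(\M_{2,2})$ and $S,E\colon H^6(\M_{3,1})\to H^4(\M_{2,1})$. Each begins with the pullback under a map gluing $e$ to $f$.
\begin{itemize}
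\item[$D$:] Pull back to $\M_{2,\{w,e\}}\times\M_{1,\{f\}}$ and integrate over the second factor.
\item[$G$:] Pull back to $\M_{2,\{w,e,f\}}$ and push forward by forgetting $f$.
\item[$S$:] Pull back to $\M_{2,\{w,f\}}\times\M_{1,\{e\}}$, restrict to the point $C_1$ of the second factor, and push forward by forgetting $f$.
\item[$E$:] Pull back to $\M_{2,\{e\}}\times\M_{1,\{w,f\}}$ and integrate over the curve in the second factor traced out as $w$ moves along $C_1$. Then rename $e$ as $w$.
\end{itemize}
By \eqref{eq:push}, and because $\psi^3=0$ on $\M_{1,2}$,
\begin{equation}\label{eq:lhs}
D\psi^3=0,\qquad G\psi^3=\psi_w^2,\qquad S\psi^3=\psi_w^2,\qquad E\psi^3=0 .
\end{equation}

\begin{lem}\label{lem:rules}
The image of $B_m$ under each operator, except for $GB_{28}$, is the weighted sum of all results of applying one of the following moves once. The weight is $1$ unless stated otherwise.
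\begin{itemize}
\item[$D$:] Replace a loop by the leg $e$, if its vertex is not a tripod. Replace a tail by $e$, with weight $-\frac1{24}$. Replace a nodal tail by $e$, with weight $-\psi_e$.
\item[$S$:] Erase a vertex $\el{xy}$ and join $x$ to $y$. Delete a tail and its edge from a vertex $v$, with weight $-\chi(v)$. At a genus-$2$ vertex with a bar, lower the genus and remove the bar.
\item[$E$:] Replace a vertex $\el{wi}$ by the leg $w$, with weight $-1$. Replace a subgraph $(wij)\el j$ by the leg $w$, with weight $-\psi_w$. Delete a tail and its edge from the vertex carrying $w$, if that vertex is not a tripod.
\item[$G$:]
\begin{enumerate}
\item Replace a tail by $e$. At a genus-$2$ vertex with a bar, lower the genus, remove the bar and attach $e$.
\item Detach from a vertex $v$, not a tripod, two half-edges that do not belong to loops. Join them to each other and attach $e$ to $v$. Keep the result only if it is connected.
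\item Choose one end, at a vertex $v$, of a nonseparating edge that is not a loop. Delete that end and make the other end the leg $e$. The weight is $-\chi(v)$, unless $v$ is a tripod, in which case $v$ is erased and the weight is $-\psi_e$.
\item At a vertex of genus $g$ with $\ell\ge1$ loops, replace one loop by $e$, with total weight $-2\ell(2g+\ell-1)$.
\end{enumerate}
\end{itemize}
The remaining image is
\begin{equation}\label{eq:B28}
\begin{aligned}
GB_{28}={}&-8Y_0-2Y_1-\tfrac{11}5Y_2+\tfrac15Y_3-\tfrac35Y_4-\tfrac3{20}Y_5-\tfrac3{40}Y_6-\tfrac1{60}Y_7\\
&+\tfrac1{60}Y_8-\tfrac13Y_9-\tfrac2{15}Y_{10}+\tfrac{29}{30}Y_{11}-\tfrac1{15}Y_{12}-\tfrac1{360}Y_{13}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
In each case we list the terms (a) and (b) that survive. Bars occur in the $B_m$ only on edges at vertices of genus 2.

For $D$, the genus-1 side must be $(fjj)$ or $\el{\bar f}$, with integrals $1$ and $\frac1{24}$. The first arises from (a) by splitting off a loop, or from (b) at a nodal tail. The second arises from (b) at a tail.

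For $S$, the genus-1 side must be $\el e$. Thus (a) lowers the genus of a vertex and attaches $f$. By \eqref{eq:push}, this term survives only if the vertex becomes a tripod or carries a bar. Term (b) cuts off a tail with the factor $-\psi_f$, which becomes $-\chi(v)$.

For $E$, the genus-1 side must be $\el{w\bar f}$ or $(wfj)\el j$, each with integral $1$, since $(wfjj)$ has integral $0$. The first arises from (b). The second arises from (b) if the tripod is already present, and from (a) otherwise.

For $G$ with $m\ne28$, no vertex on a cycle carries a bar. Lowering the genus in (a) survives only at a tail or at a vertex with a bar, which is move 1. Splitting a vertex in (a) survives only if $f$ lies on a tripod $(fxy)$. If neither $x$ nor $y$ belongs to a loop, this is move 2. Term (b) for an edge that is not a loop is move 3.

It remains to collect the terms involving loops. Let $v$ have genus $g$, $\ell$ loops and $s$ other half-edges. There are $2\ell s+4\binom\ell2$ pairs $\{x,y\}$ that contain an end of a loop and leave the graph connected. Each has the effect of replacing a loop by $e$. Term (b) for the loops gives the same graph with weight $-2\ell(\chi(v)+1)=-2\ell(2g-2+s+2\ell)$. The two weights add up to $-2\ell(2g+\ell-1)$. If $v$ is a nodal tail, there is no contribution, and this weight is $0$. This proves move 4.

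For $B_{28}=[\bi j](ijw)$, the surviving terms (a) are $\el{\bi jef}(ijw)$ and $\el{\bi f}\el{je}(ijw)$. They push forward to $Y_{11}$ and $Y_3$. Cutting $i$ in the two orders gives $-\psi_e^2$ and $-\kappa_1\cdot[j](jwe)$, where $\kappa_1$ is taken on the genus-2 vertex. By \eqref{eq:kappa}, the latter equals $-Y_0-\frac75Y_4-\frac1{10}Y_{12}$. Cutting $j$ gives $-\psi_w\psi_e$ and $-3Y_0$. Adding these six terms and using \eqref{eq:getz} and \eqref{eq:mum2} gives \eqref{eq:B28}.
\end{proof}

Table~\ref{tab} lists the results of the moves, with $\psi$ classes on genus-1 vertices expanded by \eqref{eq:g1} or abbreviated as in \eqref{eq:UVZ}. For example, take $GB_{30}$, where $B_{30}=\el{ijk}(ijkw)$. Move 2 gives $3Y_7$ at the first vertex and $3Y_{10}+3Y_{12}$ at the second. Move 3 gives $-6Y_9$ at the first vertex and $-3Y_{11}$ at the second.

\begin{table}[ht]
\centering\footnotesize
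\renewcommand{\arraystretch}{1.25}\setlength{\arraycolsep}{3.5pt}
$\begin{array}{r|l|l|l|l|l}
m&B_m&DB_m&GB_m&SB_m&EB_m\\ \hline
2&[w\bi](ijj)&-\psi_e^2&Y_8&X_3&0\\
3&[\bi](iwjj)&Y_0&Y_7&X_4&0\\
4&[\bi](iwj)\el j&-\frac1{24}Y_0&Y_0+Y_3&X_1&-\psi_w^2\\
5&[i](iwj)(jkk)&0&0&0&0\\
6&\el{wi}\el{ij}(jkk)&-U&0&2X_3&-X_3\\
7&\el i\el{iwj}(jkk)&-V-\frac1{24}Y_8&Y_8&-2X_3&X_3\\
8&\el i\el{ij}(jwkk)&Y_4-\frac1{24}Y_7&Y_7&0&0\\
9&\el{wi}(ijkk)\el j&Y_2-\frac1{24}Y_6&Y_6&X_4-X_3&-X_4\\
10&\el i(ijwkk)\el j&Y_1-\frac1{12}Y_5&2Y_5&-4X_4&2X_4\\
11&\el{ij}\el{ik}(jkw)&0&-2(Y_3+Y_4+U)&2X_2&0\\
12&\el i\el{ij}(jwk)\el k&-\frac1{24}(Y_3+Y_4)&Y_3+Y_4&0&-X_1-\frac1{24}X_4\\
13&\el{wi}(ijk)\el j\el k&-\frac1{12}Y_2&2Y_2&X_1&-X_1\\
14&(wijk)\el i\el j\el k&-\frac18Y_1&3Y_1&-3X_1&3X_1\\
15&\el i\el{ijk}(jkw)&-\frac1{24}Y_{11}&Y_{11}+2Y_3-4Y_4-2V&-2X_2&0\\
16&\el{wij}(ijk)\el k&-\frac1{24}Y_{10}&Y_{10}+2Y_3-4Y_2-2V&0&0\\
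17&\el{ij}(ijwk)\el k&-\frac1{24}Y_9&Y_9+2(Y_2+Y_4-Y_1-Y_3)&X_4-X_2&X_2\\
18&\el{ij}(ijk)\el{kw}&0&-2Y_2-2U&X_2+X_3&-X_2\\
19&\el{wi}(ijjkk)&2Y_6&-4Y_6&X_5&-X_5\\
20&\el i(iwjjkk)&2Y_5-\frac1{24}Y_{13}&Y_{13}-4Y_5&-3X_5&X_5\\
21&\el{wij}(ijkk)&Y_{10}&2Y_7-4Y_6-2Y_8&0&0\\
22&\el{ij}(ijwkk)&Y_9&2Y_6-2Y_5-4Y_7&X_5&0\\
23&(wiijjkk)&3Y_{13}&-12Y_{13}&0&0\\
24&\el i(iwj)\el{jkk}&Y_3-\frac1{24}Y_{12}&Y_{12}-4Y_3&0&-2X_2-X_4-\frac1{24}X_5\\
25&\el{wiij}(jkk)&Y_8-Z&-4Y_8&0&0\\
26&\el{iij}(jwkk)&Y_7+Y_{12}&-4Y_7&0&0\\
27&\el{iijk}(jkw)&Y_{11}&-4Y_{11}-6Y_{12}-2Z&0&0\\
28&[\bi j](ijw)&0&\text{see \eqref{eq:B28}}&X_2&0\\
29&\el{wijk}(ijk)&0&3(Y_8+Y_{11}-3Y_{10}-Z)&0&0\\
30&\el{ijk}(ijkw)&0&3(Y_7+Y_{10}+Y_{12}-2Y_9-Y_{11})&0&0
\end{array}$
\caption{The 29 classes and their images.}\label{tab}
\end{table}

\subsection{Relations obtained from the four operators}

By Lemma~\ref{lem:indep}, the coefficient of $Y_r$ in $D\Phi$ is well defined. Let (D$r$) be the equation stating that it vanishes, and define (G$r$), (S$r$) and (E$r$) in the same way. We read off 27 of these equations from Table~\ref{tab}, using \eqref{eq:lhs}, \eqref{eq:mum} and \eqref{eq:mum2}.

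From $D\Phi$:
\begin{align*}
&\text{(D0)}&a_3&=a_2+\tfrac1{24}a_4, &&\text{(D8)}&a_{25}&=\tfrac1{24}a_7-\tfrac1{240}a_2,\\
&\text{(D1)}&a_{10}&=\tfrac7{10}a_2+a_7+\tfrac18a_{14}, &&\text{(D9)}&a_{22}&=\tfrac1{10}a_2+\tfrac1{24}a_{17}+2a_{25},\\
&\text{(D2)}&a_9&=\tfrac75a_2+a_6+a_7+\tfrac1{12}a_{13}, &&\text{(D10)}&a_{21}&=\tfrac1{10}a_2+\tfrac1{24}a_{16}+2a_{25},\\
&\text{(D3)}&a_{24}&=\tfrac1{24}a_{12}, &&\text{(D11)}&a_{27}&=\tfrac1{24}a_{15},\\
&\text{(D4)}&a_8&=a_7+\tfrac1{24}a_{12}, &&\text{(D12)}&a_{26}&=\tfrac1{24}a_{24}+a_{25},\\
&\text{(D5)}&2a_{20}&=\tfrac{13}{240}a_2+\tfrac1{24}a_7+\tfrac1{12}a_{10}+a_{25}, &&\text{(D13)}&3a_{23}&=\tfrac1{960}a_2+\tfrac1{24}(a_{20}+a_{25}),\\
&\text{(D6)}&2a_{19}&=\tfrac{13}{240}a_2+\tfrac1{24}(a_6+a_9)+a_{25}.
\end{align*}
From $S\Phi$ and $E\Phi$:
\begin{align*}
&\text{(S1)}&&a_4+a_{13}-3a_{14}=\tfrac7{10}, &&\text{(E1)}&&\tfrac7{10}a_4+a_{12}+a_{13}-3a_{14}=0,\\
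&\text{(S2)}&&2a_{11}-2a_{15}-a_{17}+a_{18}+a_{28}=\tfrac1{10}, &&\text{(E2)}&&a_{17}-a_{18}=\tfrac1{10}a_4+2a_{24},\\
&\text{(S3)}&&a_2+2a_6-2a_7-a_9+a_{18}=-\tfrac1{240}, &&\text{(E3)}&&a_6=a_7+\tfrac1{240}a_4.
\end{align*}
From $G\Phi$:
\begin{align*}
&\text{(G0)}&&a_4-8a_{28}=1,\\
&\text{(G1)}&&3a_{14}-2(a_{15}+a_{16}+a_{17}+a_{28})=\tfrac7{10},\\
&\text{(G3)}&&a_4-2a_{11}+a_{12}+2a_{15}+2a_{16}-2a_{17}-4a_{24}+\tfrac15a_{28}=\tfrac75,\\
&\text{(G4)}&&-2a_{11}+a_{12}-6a_{15}-2a_{16}+2a_{17}-\tfrac35a_{28}=0,\\
&\text{(G8)}&&a_2+a_7-2a_{21}-4a_{25}+\tfrac1{60}a_{28}+3a_{29}=-\tfrac1{240},\\
&\text{(G9)}&&a_{17}-4a_{27}-\tfrac13a_{28}-6a_{29}-6a_{30}=\tfrac1{10},\\
&\text{(G11)}&&a_{15}-4a_{27}+\tfrac{29}{30}a_{28}+3a_{29}-3a_{30}=\tfrac1{10},\\
&\text{(G12)}&&a_{24}-8a_{27}-\tfrac1{15}a_{28}-3a_{29}+3a_{30}=0.
\end{align*}

\subsection{Relations obtained from two intersection numbers}

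First we integrate $\Phi\,\psi\lambda_3$. The class $\lambda_3$ vanishes on graphs that contain a cycle, and $\psi$ vanishes when $w$ lies on a tripod. Only $B_{13}$ and $B_{14}$ remain. On these, $\lambda_3$ is the product of the classes $\lambda_1$ of the three genus-1 vertices. Since $\int_{\M_{1,1}}\lambda_1=\int_{\M_{1,2}}\psi_w\lambda_1=\frac1{24}$ and $\int_{\M_{0,4}}\psi_w=1$, each contributes $24^{-3}$. By \eqref{eq:g3}, the integral vanishes exactly when
\begin{equation}\label{eq:L}
a_{13}+a_{14}=\tfrac{31}{70}.
\end{equation}

Next, let $C_2\to\M_{2,\{e\}}$ be given by a point $e$ moving on a fixed smooth curve of genus 2. We integrate $\Phi$ over $C_2\times\M_{1,\{w,f\}}$. Here $\psi^3=0$, and a term (a) or (b) contributes only if its genus-2 side is $[\bar e]$, which has integral $2$. So only graphs with a genus-2 vertex matter. In $B_2$ and $B_{28}$, splitting off $[e]$ leaves a bar on a tripod and gives $0$. In $B_3$, $B_4$ and $B_5$, cutting the edge $i$ gives $-2$ times the integrals of
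\[
(\bar fwjj),\qquad(\bar fwj)\el j,\qquad(fwj)(jkk).
\]
These integrals are $1$, $0$ and $1$. Hence the integral of $\Phi$ vanishes exactly when
\begin{equation}\label{eq:H}
a_3+a_5=0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}

We solve the 29 equations in five steps.

\emph{Step 1.} Put $t=a_4$. The difference of (S1) and (E1), followed by (D3), (G0) and (E2), gives
\[
a_{12}=\frac{3t-7}{10},\qquad a_{24}=\frac{3t-7}{240},\qquad a_{28}=\frac{t-1}8,\qquad a_{17}-a_{18}=\frac{15t-7}{120}.
\]
Now (S2) gives $a_{11}=a_{15}+\frac1{12}$, and the sum of (G3) and (G4) gives $a_{15}=\frac3{16}t-\frac{89}{240}$. By (D11), the sum of (G11) and (G12) is $\frac12a_{15}+a_{24}+\frac9{10}a_{28}=\frac1{10}$, which reduces to $105t=205$. Thus $t=\frac{41}{21}$. This determines $a_4,a_{11},a_{12},a_{15},a_{24},a_{27},a_{28}$, and gives $a_{17}-a_{18}=\frac{13}{70}$.

\emph{Step 2.} Equation (S1) reads $3a_{14}-a_{13}=\frac{263}{210}$. Together with \eqref{eq:L}, it determines $a_{13}$ and $a_{14}$.

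\emph{Step 3.} Equations (G1) and (G4) read $a_{17}+a_{16}=\frac6{35}$ and $a_{17}-a_{16}=\frac{11}{70}$. They determine $a_{16}$ and $a_{17}$, hence also $a_{18}$. Then (G9) and (G12) read $a_{30}+a_{29}=\frac4{945}$ and $a_{30}-a_{29}=\frac1{270}$, which determine $a_{29}$ and $a_{30}$.

\emph{Step 4.} Substitute (E3) and (D2) into (S3), and substitute (D10) and (D8) into (G8). We obtain
\[
a_2+5a_7=-\tfrac3{112},\qquad 5a_2+4a_7=-\tfrac4{105},
\]
which determine $a_2$ and $a_7$.

\emph{Step 5.} Equation (E3) gives $a_6$. Equations (D0), (D1), (D2), (D4), (D8), (D5), (D6), (D9), (D10), (D12), (D13), taken in this order, give one new unknown each. Finally \eqref{eq:H} gives $a_5$. The result is
\begin{equation}\label{eq:sol}
\renewcommand{\arraystretch}{1.35}
\begin{array}{lllll}
a_2=-\frac1{252},&a_3=\frac{13}{168},&a_4=\frac{41}{21},&a_5=-\frac{13}{168},&a_6=\frac1{280},\\
a_7=-\frac{23}{5040},&a_8=-\frac{47}{5040},&a_9=-\frac5{1008},&a_{10}=\frac{23}{504},&a_{11}=\frac{11}{140},\\
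a_{12}=-\frac4{35},&a_{13}=\frac2{105},&a_{14}=\frac{89}{210},&a_{15}=-\frac1{210},&a_{16}=\frac1{140},\\
a_{17}=\frac{23}{140},&a_{18}=-\frac3{140},&a_{19}=-\frac1{4480},&a_{20}=\frac{13}{8064},&a_{21}=-\frac1{2240},\\
a_{22}=\frac{41}{6720},&a_{23}=\frac1{53760},&a_{24}=-\frac1{210},&a_{25}=-\frac1{5760},&a_{26}=-\frac1{2688},\\
a_{27}=-\frac1{5040},&a_{28}=\frac5{42},&a_{29}=\frac1{3780},&a_{30}=\frac1{252}.
\end{array}
\end{equation}

The same substitutions determine all the unknowns for any values of the constant terms. So the $29\times29$ matrix obtained by evaluating our functionals on the $B_m$ is invertible, and \eqref{eq:sol} is the solution of the system. In particular the 29 functionals are linearly independent. Since $\dim H^6(\M_{3,1})=29$, they form a basis of the dual space. For the values \eqref{eq:sol} they all vanish on $\Phi$, and therefore $\Phi=0$. Pairing this identity with $\Omega_3(\W)$ gives Theorem~\ref{thm:main}. \hfill$\Box$

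\medskip
We add two observations about the calculation.
\begin{enumerate}
\item Eleven equations were not used: (D7), (G2), (G5), (G6), (G7), (G10), (G13), (S4), (S5), (E4) and (E5). The values \eqref{eq:sol} satisfy all of them, which is a check on Table~\ref{tab}.
\item All four operators annihilate $B_5$ and the degree-3 Chern character of the Hodge bundle. This explains the need for the two extra equations \eqref{eq:L} and \eqref{eq:H}.
\end{enumerate}

\section{The relation in the tautological ring of $\M_{3,1}$}\label{sec:taut}

The argument above also recovers the tautological relation of \cite{KL} and shows that its coefficients are unique.

\begin{thm}
The classes $B_2,\dots,B_{30}$ form a basis of $H^6(\M_{3,1};\mathbb Q)$. With the coefficients \eqref{eq:sol}, the relation
\[
\psi^3=\sum_{m=2}^{30}a_mB_m
\]
holds in cohomology and in the rational Chow ring of $\M_{3,1}$.
\end{thm}

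\begin{proof}
The invertibility of the matrix shows that the 29 classes are independent, so they form a basis. The relation in cohomology is the identity $\Phi=0$. For the Chow ring, we use the theorem of Canning and Larson \cite{CL} that the cycle class map of $\M_{g,n}$ is an isomorphism when $g\ge3$ and $2g+n\le14$.
\end{proof}

The graphs in \cite{KL} are divided by the orders of their automorphism groups, so the coefficients there are the $a_m$ multiplied by those orders. The result of \cite{CL} is needed only for the Chow statement and plays no part in the proof of Theorem~\ref{thm:main}.

\end{document}
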